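\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\Wb}{\mathscr{W}b}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\bU}{\beta_{p,d}}
\newcommand{\bD}{\beta^{\mathrm{low}}_{p,d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Lip}{\operatorname{Lip}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{The Wasserstein cost of importance sampling: a short proof}
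\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Importance sampling turns $n$ samples from a density $f$ into a weighted empirical measure $\hat g_n$ that approximates another density $g$. Coste and Goldman proved that on the unit cube, for $d\ge3$ and $p\ge1$,
\[
\bD\int gf^{-p/d}\le\liminf_{n\to\infty}n^{p/d}\,\EE[\W_p^p(\hat g_n,g)]\le\limsup_{n\to\infty}n^{p/d}\,\EE[\W_p^p(\hat g_n,g)]\le\bU\int gf^{-p/d},
\]
where $\bD$ and $\bU$ are the constants of the uniform matching problem. We give a short and elementary proof of the full theorem. It rests on a deterministic inequality: reweighting by a nearly constant Lipschitz function changes the Wasserstein distance by a factor close to one. A partition into a fixed number of cubes is then enough, and one computation gives both bounds. The argument also gives the exact asymptotics when $p=d=2$.
\end{abstract}

\maketitle

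\section{Introduction}

Suppose that we can sample from a probability density $f$ but want to integrate against another one, $g$. The identity $\int\varphi g=\int\varphi\,(g/f)\,f$ suggests giving each sample $X$ the weight $g(X)/f(X)$. Dividing by the total weight produces a probability measure, which can be computed even when $f$ and $g$ are known only up to constant factors. We work on the cube $Q_0=(0,1)^d$.

\begin{definition}
Let $X_1,\dots,X_n$ be independent with density $f$, and let $w=g/f$. The \emph{importance sampling measure} of the pair $(f,g)$ is
\[
\hat g_n=\frac1{Z_n}\sum_{i=1}^n w(X_i)\,\delta_{X_i},\qquad Z_n=\sum_{i=1}^n w(X_i).
\]
\end{definition}

The error of $\hat g_n$ on a single test function is well understood, see for instance \cite{CD}. Coste and Goldman \cite{CG} studied the error of the whole measure. They showed that the expected $p$-Wasserstein cost between $\hat g_n$ and $g$ has order $n^{-p/d}$, with a prefactor that depends on the densities through $\int gf^{-p/d}$.

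Their proof makes the weights constant on cubes of side $\ell$ and bounds the cost of doing so through the total variation distance. The resulting error is of order $\ell^{p+1}$, and it has to be $o(n^{-p/d})$. The cubes must therefore shrink as $n$ grows. Most of the work in \cite{CG} goes into handling these small cubes: a multiscale decomposition, concentration estimates that are uniform over the cubes, and a second argument, at another scale, for the lower bound.

We show that removing the weights on a cube of side $\ell$ causes only a \emph{relative} error $O(\ell)$, up to a term of size $n^{-1/2}$ in the distance. So $\ell$ can stay fixed while $n\to\infty$, and none of these steps is needed.

\section{Main result}

\subsection{The two bounds}

Let $p\ge1$. For measures $\mu,\nu$ of equal mass, $\W_p^p(\mu,\nu)$ is the infimum of $\int|x-y|^p\,d\pi$ over the measures $\pi$ with marginals $\mu$ and $\nu$. For an open cube $Q$, the \emph{boundary cost} $\Wb_{p,Q}^p(\mu,\nu)$ is the infimum of the same integral over the finite measures $\pi$ on $\overline Q\times\overline Q$ whose marginals agree with $\mu$ and $\nu$ inside $Q$ \cite{FG}. Here the masses may differ. In both cases we call such a $\pi$ a \emph{plan}. We write $\Wb_p=\Wb_{p,Q_0}$.

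Let $u_n$ be the empirical measure of $n$ independent uniform points in $Q_0$. The constants of \cite{CG} are
\begin{equation}\label{eq:beta}
\bU=\limsup_{n\to\infty}n^{p/d}\,\EE[\W_p^p(u_n,1)],\qquad
\bD=\liminf_{n\to\infty}n^{p/d}\,\EE[\Wb_p^p(u_n,1)].
\end{equation}

\begin{hypothesis}\label{hyp}
There is $c\ge1$ such that the probability densities $f$ and $g$ on $Q_0$ are $c$-Lipschitz and take their values in $[1/c,c]$.
\end{hypothesis}

This covers the densities of \cite{CG}, which are bounded above and below and have a bounded gradient.

\begin{theorem}[Coste--Goldman]\label{thm}
Let $d\ge3$ and $p\ge1$. Then $0<\bD\le\bU<\infty$ and, under Hypothesis \ref{hyp},
\begin{align}
\limsup_{n\to\infty}n^{p/d}\,\EE[\W_p^p(\hat g_n,g)]&\le\bU\int_{Q_0}gf^{-p/d},\label{eq:upper}\\
\liminf_{n\to\infty}n^{p/d}\,\EE[\W_p^p(\hat g_n,g)]&\ge\bD\int_{Q_0}gf^{-p/d}.\label{eq:lower}
\end{align}
\end{theorem}

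\subsection{Remarks}

{~}\medskip

\paragraph{A} The proof of \eqref{eq:upper} and \eqref{eq:lower} uses no result on random matching, only the definitions \eqref{eq:beta}. That the constants are finite and positive is known \cite{GT,CGPT}, and \cite{CG} quotes it. We include the short classical argument in Appendix \ref{app} for completeness.
\medskip

\paragraph{B} Two properties of the rate $r_n=n^{-1/d}$ enter the proof of the bounds: $n^{-1/2}=o(r_n)$, and $r_k/r_n\to t^{-1/d}$ when $k/n\to t>0$. For $d=2$, both hold for $r_n=\sqrt{\log n/n}$, so the same proof applies with this rate. When $p=d=2$, the two corresponding constants equal $1/(4\pi)$ by \cite{AST,AGT}. Under Hypothesis \ref{hyp} we therefore obtain
\[
\lim_{n\to\infty}\frac n{\log n}\,\EE[\W_2^2(\hat g_n,g)]=\frac1{4\pi}\int_{(0,1)^2}\frac gf,
\]
a case not treated in \cite{CG}.

\subsection{Proof outline}

Take a plan between the unweighted sample and $f$, and multiply it by the normalized weight of its starting point. The first marginal becomes $\hat g_n$. The second becomes a density close to $g$, because the weight at the starting point differs from the weight at the endpoint by at most $\Lip(w)$ times the distance travelled. Repairing this marginal thus costs about $\Lip(w)$ times the original distance (Lemma \ref{lem:reweight}).

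This proves the theorem, up to a small factor, when $f$ and $g$ have small Lipschitz constants. In general we cut $Q_0$ into finitely many cubes, on each of which the rescaled densities have this property. Section \ref{sec:proof} carries this out, and Section \ref{sec:lemmas} proves the three deterministic lemmas it uses.

\section{Related work and perspectives}

\subsection{Literature review}

For unweighted samples, bounds of the form \eqref{eq:upper}--\eqref{eq:lower} are obtained by subadditivity and superadditivity in \cite{BB,DSS,AGT,CGPT}. We follow the version of this scheme due to Benedetto and Caglioti \cite{BC}, who use a fixed partition and straighten the density on each cell with the Knothe--Rosenblatt map \cite{Kn,Ro}. The use of the boundary cost for the lower bound is as in \cite{BB,AGT}.

Lemma \ref{lem:dens} is a special case of known estimates, see \cite[Lemma 3.4]{GT} and \cite[Lemma 2.5]{CGPT}. The first of these is proved there with the Benamou--Brenier formula and Calder\'on--Zygmund theory. In the range we need, the lemma follows from the formula for the Knothe--Rosenblatt map. A related use of one-dimensional transports appears in \cite{GT}.

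The closest precedent for Lemma \ref{lem:reweight} is Peyre's localisation theorem \cite{Pe}, which bounds the $\W_2$ distance between two measures multiplied by a bump function by a multiple of their original distance. The idea of reweighting a plan and repairing one marginal should be credited to that work. For $\W_1$, stability under reweighting is also known in Bayesian inverse problems \cite{Sp}. We need a version that holds for every $p$, in both directions and for the boundary distance, with a constant tending to one. Our contribution is this version, and the observation that it reduces importance sampling to the uniform problem at a fixed scale.

\subsection{Open questions}

The equality $\bD=\bU$ is known for $p=2$ \cite{GHT}. Huesmann and Wachtel \cite{HW} identify the lower constant with an optimal stationary transport cost for every $p$, and leave the equality open. We do not address it. Our method also needs the weight to be a Lipschitz function of the position, so it does not cover the random weights of annealed importance sampling discussed in \cite{CG}.

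\section{Background and notation}

\subsection*{Notation}
We identify a density with its measure, so that $f(Q)=\int_Qf$, and $\|\cdot\|_p$ is the norm of $L^p(Q_0)$. The letter $C$ denotes constants that depend only on $p$ and $d$. The symbol $\DD$ stands for either $\W_p$ or $\Wb_p$, and statements about $\DD$ hold for both.

A probability density $\rho$ on $Q_0$ is \emph{$\eps$-flat} if it is $\eps$-Lipschitz. It then extends to $\overline{Q}_0$, and $|\rho-1|\le\sqrt d\,\eps$ because it takes the value $1$. We always assume that $\eps$ is small enough in terms of $p$ and $d$.

\subsection*{Empirical means}
If $\xi_1,\dots,\xi_n$ are independent, centered and bounded by $M$ in absolute value, then integrating Hoeffding's inequality gives
\begin{equation}\label{eq:mean}
\Big\|\frac1n\sum_{i=1}^n\xi_i\Big\|_{L^q(\PP)}\le C_q\,M\,n^{-1/2}\qquad\text{for all }1\le q<\infty.
\end{equation}
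This is the only probabilistic estimate in the proof of \eqref{eq:upper} and \eqref{eq:lower}.

\subsection*{Properties of the two distances}
The following facts are standard, see for instance \cite[Section 2.2]{AGT}. The distance $\DD$ is symmetric and satisfies the triangle inequality. It does not increase when the same measure is added to both arguments. The cost $\DD^p$ is homogeneous of degree $1$ in the mass and of degree $p$ under dilations. For probability measures on $Q_0$ we have $\Wb_p\le\W_p\le\sqrt d$. If $T$ is a homeomorphism of $\overline{Q}_0$ with $T(Q_0)=Q_0$, pushing plans forward gives
\begin{equation}\label{eq:push}
\DD(T_\#\mu,T_\#\nu)\le\Lip(T)\,\DD(\mu,\nu).
\end{equation}
Finally, let $\D$ be a finite family of disjoint open cubes and let $\mu,\nu$ have equal mass. Then
\begin{equation}\label{eq:add}
\sum_{Q\in\D}\Wb_{p,Q}^p(\mu,\nu)\le\W_p^p(\mu,\nu)\le\sum_{Q\in\D}\W_p^p(\1_Q\mu,\1_Q\nu),
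\end{equation}
where the second inequality requires that the cubes carry all the mass and that $\mu(Q)=\nu(Q)$ for each of them. The first inequality comes from clipping each segment $[x,y]$ of a plan to the cubes it meets, and the second from adding up plans.

\section{Proof of the upper and lower bounds}\label{sec:proof}

\subsection{Three deterministic lemmas}

The proofs of these lemmas are in Section \ref{sec:lemmas}. The first two are known tools, and the third is the main step.

\begin{lemma}\label{lem:map}
Let $\rho$ be a probability density on $Q_0$ with $|\rho-1|\le1/2$. There is a map $T:Q_0\to Q_0$ with $T_\#\rho=1$ and $\|T-\mathrm{id}\|_p\le C\|\rho-1\|_p$. If $\rho$ is $\eps$-flat, then $T$ extends to a homeomorphism of $\overline{Q}_0$ with $T(Q_0)=Q_0$ and $\Lip(T),\Lip(T^{-1})\le1+C\eps$.
\end{lemma}

\begin{lemma}\label{lem:dens}
Let $\rho,\sigma$ be bounded densities on $Q_0$ with $\sigma\ge a>0$ and $|\rho-\sigma|\le a/2$. If $\DD=\W_p$, assume that they have equal mass. Then
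\[
\DD(\rho,\sigma)\le C\,a^{1/p-1}\|\rho-\sigma\|_p.
\]
\end{lemma}

\begin{lemma}[Reweighting]\label{lem:reweight}
Let $f,g$ be $\eps$-flat, and let $\nu$ be any probability measure on $Q_0$. Set $w=g/f$, $z=\int w\,d\nu$ and $\hat\nu=w\nu/z$. Then
\begin{align*}
\DD(\hat\nu,g)&\le(1+C\eps)\,\DD(\nu,f)+C|z-1|,\\
\DD(\nu,f)&\le(1+C\eps)\,\DD(\hat\nu,g)+C|z-1|.
\end{align*}
\end{lemma}

\subsection{Flat densities}

\begin{proposition}\label{prop:flat}
If $f$ and $g$ are $\eps$-flat, then
\[
\limsup_{n\to\infty}n^{p/d}\,\EE[\W_p^p(\hat g_n,g)]\le(1+C\eps)\bU,\qquad
\liminf_{n\to\infty}n^{p/d}\,\EE[\Wb_p^p(\hat g_n,g)]\ge(1-C\eps)\bD.
\]
\end{proposition}

\begin{proof}
Let $\nu=\frac1n\sum_i\delta_{X_i}$, so that $\hat\nu=\hat g_n$ and $z=Z_n/n$ in Lemma \ref{lem:reweight}. Let $T$ be the map of Lemma \ref{lem:map} for $\rho=f$. The points $T(X_i)$ are independent and uniform, so we may take $u_n=T_\#\nu$. Lemma \ref{lem:reweight} and \eqref{eq:push}, applied to $T^{-1}$ and to $T$, give
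\begin{align*}
\W_p(\hat g_n,g)&\le(1+C\eps)\,\W_p(u_n,1)+C|z-1|,\\
\Wb_p(u_n,1)&\le(1+C\eps)\,\Wb_p(\hat g_n,g)+C|z-1|.
\end{align*}
Take $L^p(\PP)$ norms. Since $\EE[w(X_i)]=1$ and $d\ge3$, \eqref{eq:mean} gives $\|z-1\|_{L^p(\PP)}\le Cn^{-1/2}=o(n^{-1/d})$. The claim follows from \eqref{eq:beta}.
\end{proof}

\subsection{Decomposition at a fixed scale}

Now let $f,g$ satisfy Hypothesis \ref{hyp}. Fix a small $\ell$ with $1/\ell\in\mathbb N$, and let $\D$ be the grid of open cubes of side $\ell$ in $Q_0$. Almost surely every sample lies in one of them. Until the last line of the proof, $\ell$ is fixed, and $O(\cdot)$ and $o(\cdot)$ refer to $n\to\infty$.

If $\mu(Q)>0$, let $\mu^Q$ be the probability measure obtained by restricting $\mu$ to $Q$, normalizing it, and rescaling $Q$ to $Q_0$. For $Q=x_Q+\ell Q_0$ we have $f^Q(x)=\ell^df(x_Q+\ell x)/f(Q)$, and likewise for $g$. Hence $f^Q$ and $g^Q$ are $\eps$-flat with $\eps=c^2\ell$.

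Let $N_Q$ be the number of samples in $Q$, and set
\[
\Delta_n=\max_{Q\in\D}\left(\Big|\frac{N_Q}{nf(Q)}-1\Big|+\Big|\frac{\hat g_n(Q)}{g(Q)}-1\Big|\right).
\]
Both $N_Q-nf(Q)$ and
\[
Z_n\big(\hat g_n(Q)-g(Q)\big)=\sum_{i=1}^nw(X_i)\big(\1_Q(X_i)-g(Q)\big)
\]
are sums of independent, centered, bounded variables, and $Z_n\ge n/c^2$. As $\D$ is fixed, \eqref{eq:mean} gives
\begin{equation}\label{eq:Delta}
\|\Delta_n\|_{L^q(\PP)}=O(n^{-1/2})\qquad\text{for all }1\le q<\infty.
\end{equation}

We replace the target $g$ by the density
\[
\tilde g_n=\sum_{Q\in\D}\frac{\hat g_n(Q)}{g(Q)}\,\1_Q\,g,
\]
which gives each cube the same mass as $\hat g_n$ does. We have $|\tilde g_n-g|\le c\Delta_n$. Therefore $\W_p(\tilde g_n,g)=O(\Delta_n)$ with a deterministic constant: use Lemma \ref{lem:dens} with $a=1/c$ if $\Delta_n\le1/(2c^2)$, and $\W_p\le\sqrt d$ otherwise. By the triangle inequality and \eqref{eq:Delta},
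\begin{equation}\label{eq:global}
\|\W_p(\hat g_n,g)\|_{L^p(\PP)}=\|\W_p(\hat g_n,\tilde g_n)\|_{L^p(\PP)}+o(n^{-1/d}).
\end{equation}
On the other hand, \eqref{eq:add} and scaling give
\begin{equation}\label{eq:sandwich}
\ell^p\sum_{Q\in\D}\hat g_n(Q)\,\Wb_p^p(\hat g_n^Q,g^Q)\;\le\;\W_p^p(\hat g_n,\tilde g_n)\;\le\;\ell^p\sum_{Q\in\D}\hat g_n(Q)\,\W_p^p(\hat g_n^Q,g^Q),
\end{equation}
where the costs of cubes with $N_Q=0$ are set to zero.

\subsection{Proof of the main theorem}

Fix $Q\in\D$ and let $Y=\DD^p(\hat g_n^Q,g^Q)$, so that $0\le Y\le d^{p/2}$. Given $N_Q=k\ge1$, the rescaled samples in $Q$ are independent with density $f^Q$, and their weights are proportional to $g^Q/f^Q$. Thus $\hat g_n^Q$ is the importance sampling measure of the flat pair $(f^Q,g^Q)$ with $k$ samples. In particular, $b(k)=\EE[Y\mid N_Q=k]$ does not depend on $n$, and Proposition \ref{prop:flat} applies to $k^{p/d}b(k)$.

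Let $G_n=\{\Delta_n\le n^{-1/4}\}$. Markov's inequality and \eqref{eq:Delta}, with $q$ large, give $\PP(G_n^c)=o(n^{-p/d})$. Uniformly on $G_n$, we have $\hat g_n(Q)=(1+o(1))g(Q)$ and $N_Q=(1+o(1))nf(Q)$. Since $Y$ and $b$ are bounded,
\begin{align*}
n^{p/d}\,\EE[\hat g_n(Q)Y]&=(1+o(1))\,g(Q)\,n^{p/d}\,\EE[Y]+o(1)\\
&=(1+o(1))\,g(Q)\,n^{p/d}\,\EE[b(N_Q)]+o(1)\\
&=(1+o(1))\,g(Q)f(Q)^{-p/d}\,\EE\big[\1_{G_n}N_Q^{p/d}\,b(N_Q)\big]+o(1).
\end{align*}
By Proposition \ref{prop:flat}, the last expectation has $\limsup$ at most $(1+C\eps)\bU$ when $\DD=\W_p$, and $\liminf$ at least $(1-C\eps)\bD$ when $\DD=\Wb_p$. We insert this in \eqref{eq:sandwich} and use \eqref{eq:global}, which gives
\[
(1-Cc^2\ell)\,\bD\,S_\ell\le\liminf_{n\to\infty}n^{p/d}\,\EE[\W_p^p(\hat g_n,g)]\le\limsup_{n\to\infty}n^{p/d}\,\EE[\W_p^p(\hat g_n,g)]\le(1+Cc^2\ell)\,\bU\,S_\ell,
\]
where
\[
S_\ell=\sum_{Q\in\D}g(Q)\Big(\frac{f(Q)}{\ell^d}\Big)^{-p/d}.
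\]
As $f$ is Lipschitz and bounded below, $S_\ell\to\int gf^{-p/d}$ when $\ell\to0$. This proves \eqref{eq:upper} and \eqref{eq:lower}.\qed

\section{Proofs of the technical lemmas}\label{sec:lemmas}

\subsection{Proof of Lemma \ref{lem:map}}

Let $\rho_k(x_1,\dots,x_k)$ be the marginal of $\rho$ on the first $k$ coordinates, with $\rho_0=1$, and write $x_{<k}=(x_1,\dots,x_{k-1})$. The Knothe--Rosenblatt map $T=(T_1,\dots,T_d)$ is defined by
\[
T_k(x)=\frac1{\rho_{k-1}(x_{<k})}\int_0^{x_k}\rho_k(x_{<k},t)\,dt.
\]
This is the conditional distribution function of $x_k$ given $x_{<k}$. Under $\rho$, the variable $T_k$ is therefore uniform and independent of $x_{<k}$, so $T_\#\rho=1$. Both estimates come from the identity
\begin{equation}\label{eq:knothe}
T_k(x)-x_k=\frac1{\rho_{k-1}(x_{<k})}\int_0^1\big(\1_{t<x_k}-x_k\big)\big(\rho_k(x_{<k},t)-1\big)\,dt.
\end{equation}
Since $\rho_{k-1}\ge1/2$, it gives $|T_k(x)-x_k|\le2\int|\rho-1|\,dx_k\cdots dx_d$. Jensen's inequality then yields $\|T-\mathrm{id}\|_p\le2d\|\rho-1\|_p$.

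If $\rho$ is $\eps$-flat, every $\rho_k$ is $\eps$-Lipschitz and within $\sqrt d\,\eps$ of $1$. The integral in \eqref{eq:knothe} is then bounded by $C\eps$ and $C\eps$-Lipschitz in $x$, while the factor in front of it is bounded by $2$ and $C\eps$-Lipschitz. Hence $\Lip(T-\mathrm{id})\le C\eps$. For fixed $x_{<k}$, the map $x_k\mapsto T_k(x)$ is an increasing bijection of $[0,1]$. So $T$ is a bijection of $\overline{Q}_0$ and of $Q_0$, and $\Lip(T),\Lip(T^{-1})\le1+C\eps$.\qed

\subsection{Proof of Lemma \ref{lem:dens}}

Let $h=(\rho-\sigma)/a$, so that $|h|\le1/2$. Leaving the common mass $\sigma-a$ in place gives $\DD(\rho,\sigma)\le a^{1/p}\DD(1+h,1)$. It remains to show that $\DD(1+h,1)\le C\|h\|_p$.

If $\DD=\W_p$, then $\int h=0$, and the map of Lemma \ref{lem:map} for the density $1+h$ gives
\[
\W_p^p(1+h,1)\le\tfrac32\|T-\mathrm{id}\|_p^p\le C\|h\|_p^p.
\]
If $\DD=\Wb_p$, extend $h$ to $(0,2)^d$ by the constant that makes its integral vanish. This constant is at most $\|h\|_1$ in absolute value, so the extension is bounded by $1/2$ and has $L^p$ norm at most $C\|h\|_p$. By the first inequality in \eqref{eq:add}, with the single cube $Q_0$, the distance $\Wb_p(1+h,1)$ is at most the $\W_p$ distance between $1+h$ and $1$ on $(0,2)^d$. The previous case, rescaled, bounds the latter by $C\|h\|_p$.\qed

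\subsection{Proof of Lemma \ref{lem:reweight}}

By flatness, $f$, $g$, $w$ and $z$ are within $C\eps$ of $1$, and $w$ is $C\eps$-Lipschitz on $\overline{Q}_0$. Let $\pi$ be a plan for $\DD(\nu,f)$ and set $A^p=\int|x-y|^p\,d\pi$. On $\overline{Q}_0\times Q_0$ we disintegrate it as $\pi(dx,dy)=\pi_y(dx)\,f(y)\,dy$, where each $\pi_y$ is a probability measure.

Consider the reweighted plan $z^{-1}w(x)\,\pi(dx,dy)$. Inside $Q_0$, its first marginal is $\hat\nu$ and its second marginal is the density
\[
\rho(y)=\frac{f(y)}z\int w(x)\,\pi_y(dx).
\]
When $\DD=\W_p$, this is a probability density. As $w/z\le1+C\eps$, we get
\begin{equation}\label{eq:first}
\DD(\hat\nu,\rho)\le(1+C\eps)A.
\end{equation}
Since $g=wf$,
\[
\rho(y)-g(y)=\frac{f(y)}z\int\big(w(x)-w(y)\big)\,\pi_y(dx)+\Big(\frac1z-1\Big)g(y),
\]
and therefore
\[
|\rho(y)-g(y)|\le C\eps\int|x-y|\,\pi_y(dx)+C|z-1|.
\]
The right-hand side is at most $C\eps\le1/4$, so Lemma \ref{lem:dens} applies with $\sigma=g$ and $a=1/2$. Together with Jensen's inequality and $f\ge1/2$, it gives
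\begin{equation}\label{eq:second}
\DD(\rho,g)\le C\|\rho-g\|_p\le C\eps A+C|z-1|.
\end{equation}
Adding \eqref{eq:first} and \eqref{eq:second} and minimizing over $\pi$ proves the first inequality. The second is the first with $(\nu,f)$ and $(\hat\nu,g)$ exchanged, which replaces $w$ by $1/w$ and $z$ by $1/z$.\qed

\appendix

\section{The constants are positive and finite}\label{app}

This appendix concerns only uniform, unweighted samples, and its content is classical \cite{DSS,GT,CGPT}. The inequality $\bD\le\bU$ follows from $\Wb_p\le\W_p$.

\subsection{Positivity}
In a plan for $\Wb_p(u_n,1)$, all the mass starts from the $n$ samples or from $\partial Q_0$. The points of $Q_0$ within distance $r=n^{-1/d}/(8d)$ of these sources occupy a volume of at most $n(2r)^d+2dr\le1/2$. Hence $\Wb_p^p(u_n,1)\ge r^p/2$, and $\bD>0$.

\subsection{Finiteness}
Let $2^{dK}\le n<2^{d(K+1)}$. Let $\sigma_k$ be the density equal to $u_n(Q)/|Q|$ on each dyadic cube $Q$ of side $2^{-k}$. Then $\sigma_0=1$ and $\W_p(u_n,\sigma_K)\le\sqrt d\,2^{-K}\le Cn^{-1/d}$.

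For such a cube with $k<K$, put $\delta_Q=\sup_Q|\sigma_{k+1}-1|$. We have
\[
\W_p^p(\1_Q\sigma_{k+1},\1_Q\sigma_k)\le C\,2^{-kp}\,|Q|\,\delta_Q^p.
\]
If $\delta_Q\le1/8$, this is Lemma \ref{lem:dens} with $a=1/2$, rescaled. Otherwise it follows from the diameter bound, since the mass is at most $(1+\delta_Q)|Q|\le C\delta_Q^p|Q|$.

A binomial variable $B$ with mean $m\ge1$ satisfies $\EE|B-m|^p\le Cm^{p/2}$, by Rosenthal's inequality. Applied to the $2^d$ children of $Q$, this gives $\EE[\delta_Q^p]\le C(n2^{-dk})^{-p/2}$. Summing over $Q$ with \eqref{eq:add}, and over $k$ with the triangle inequality, we obtain for $d\ge3$
\[
\|\W_p(u_n,1)\|_{L^p(\PP)}\le Cn^{-1/d}+Cn^{-1/2}\sum_{k<K}2^{k(d/2-1)}\le Cn^{-1/d}.
\]
Hence $\bU<\infty$.

\end{document}
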